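\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\sph{\mathbb{S}^{d-1}}
\def\k{{\kappa}}
\def\s{{\sigma}}
\def\ve{{\varepsilon}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\CD{{\mathcal D}}
\def\CE{{\mathcal E}}
\def\CW{{\mathcal W}}
\def\CX{{\mathcal X}}
\def\BB{{\mathbb B}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\rad{{\mathrm{rad}}}

\begin{document}

\title{Nash and Faber--Krahn inequalities for the Dunkl gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dunkl operator, best constant, Nash inequality, Gagliardo--Nirenberg
inequality, Faber--Krahn inequality, rearrangement}
\subjclass[2000]{26D10, 33C52, 35P15, 46E35}

\begin{abstract}
Let $\nabla_h$ be the Dunkl gradient of a reflection invariant weight $h_\k^2$ of
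homogeneous dimension $N$. For every reflection group and every nonzero multiplicity,
the Faber--Krahn and P\'olya--Szeg\H{o} inequalities for $\nabla_h$ are shown to be
false. For the group $\ZZ_2^d$, the best constant in
$$
  \|f\|_p \le K \|\nabla_h f\|_2^{\theta}\, \|f\|_q^{1-\theta},
  \qquad 1\le q\le 2\le p, \quad \tfrac12-\tfrac1N<\tfrac1p<\tfrac1q,
$$
is nevertheless shown to be attained by a radial function, which gives the sharp Nash
inequality in closed form. For $0<q\le 2/3$ radial functions are not optimal for any group.
\end{abstract}

\maketitle

\section{Introduction}

The inequality of Nash on $\RR^d$ reads
$$
  \Bigl(\int_{\RR^d}|f|^2dx\Bigr)^{1+2/d}\le C_d\int_{\RR^d}|\nabla f|^2dx\,
  \Bigl(\int_{\RR^d}|f|\,dx\Bigr)^{4/d},
$$
and its best constant was found by Carlen and Loss \cite{CL}. It belongs to the family of
Gagliardo--Nirenberg inequalities, which bound an $L^p$ norm by the Dirichlet integral and
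an $L^q$ norm. The case $q=2$ determines a threshold for the nonlinear Schr\"odinger
equation \cite{We}. In the limit $q\to0$ with $p=2$ one meets the Faber--Krahn inequality,
which says that the ball has the least first Dirichlet eigenvalue among sets of given
volume. All these problems reduce to radial functions because of the P\'olya--Szeg\H{o}
inequality $\|\nabla f^*\|_2\le\|\nabla f\|_2$, where $f^*$ is the radially decreasing
rearrangement of $f$.

We ask whether this reduction survives in Dunkl theory. Lebesgue measure is then replaced by
$$
  d\mu=h_\k^2(x)\,dx,\qquad h_\k(x)=\prod_{v\in R_+}|\la x,v\ra|^{\k_v},\quad \k_v\ge0,
$$
where $R_+$ is a positive root system of a reflection group $G$. The gradient is replaced by
the vector $\nabla_h$ of Dunkl operators \cite{Du}, and $d$ by $N=d+2\sum_v\k_v$. Velicu
\cite{V} proved a Nash inequality for $\nabla_h$; Gagliardo--Nirenberg inequalities appear in
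\cite{VY} and relative Nash inequalities in \cite{MS}. The paper \cite{V} also contains a
P\'olya--Szeg\H{o} inequality, but for the \emph{ordinary} gradient on one Weyl chamber;
see also \cite{CR,CRS}. This takes care of functions invariant under $G$. Applied chamber by
chamber to other functions, it discards the difference part of $\nabla_h$ and loses a power
of the order of $G$. As far as we know, for $\k\ne0$ the best Nash and Gagliardo--Nirenberg
constants in the range considered below, and the validity of the Faber--Krahn inequality,
have not been determined, even on the line.

The answer turns out to depend on $q$. First, for every $G$ and every $\k\ne0$, the
Faber--Krahn inequality is false: a ball slightly off the origin has a smaller first
eigenvalue than the centered ball of the same measure (Theorem \ref{thm:FK}). Hence there is
no P\'olya--Szeg\H{o} inequality for $\nabla_h$. Second, in the same generality, radial
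functions do not give the best Gagliardo--Nirenberg constant when $0<q\le2/3$
(Theorem \ref{thm:break}). Third, for $G=\ZZ_2^d$ and all multiplicities, they do give the
best constant when $1\le q\le2\le p$ (Theorem \ref{thm:GN}). In particular, we obtain the
sharp Nash inequality for this group with no invariance assumed of the function
(Corollary \ref{cor:Nash}). We do not settle the range $1\le q\le2$ for other groups, nor the
range $2/3<q<1$.

One of our tools is a formula of Xu \cite{Xu}. He computed the adjoint of the spherical
part of $\nabla_h$ and used it to express the center of mass of $f^2$ through the pairing of
$f$ with its gradient, which led him to uncertainty principles. We pair $\nabla_hf$ with a
nonlinear function $F(f)$. Since $\nabla_h$ has no chain rule, a remainder appears.
It is exactly the error of the trapezoidal rule for $F$, so it has a sign if $F$ is convex.
Comparison with Xu's identity then forces an extremal function to be invariant. This argument
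is in the spirit of the Kazdan--Warner obstruction \cite{KW}. The negative results use the
same adjoint formula in showing that displacing a radial function costs no energy to
second order.

Section 2 collects background material and treats radial functions. The integral relations
for $\nabla_h$, valid for every reflection group, are derived in Section 3. The sharp
inequalities for $\ZZ_2^d$ are proved in Section 4, and the results for general reflection
groups in Section 5.

\section{Preliminary}

All functions are real valued, and $\|f\|_p=(\int_{\RR^d}|f|^pd\mu)^{1/p}$ for $p>0$. Roots
are normalized by $|v|^2=2$, and the multiplicity function $\k$ is $G$-invariant, nonnegative
and not identically zero. Thus $N>1$. We write $V=\mu(\BB^d)$ for the measure of the open unit
ball, so that $\int_{\sph}h_\k^2d\s=NV$. We set $p_*=2N/(N-2)$ if $N>2$ and $p_*=\infty$
otherwise. The first positive zero of the Bessel function $J_\nu$ is denoted by $j_\nu$.

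\subsection{The Dunkl gradient}
Let $x\s_v=x-\la x,v\ra v$ and $\s_vf(x)=f(x\s_v)$. The Dunkl gradient is
$$
  \nabla_h=(\CD_1,\dots,\CD_d)=\nabla+\sum_{v\in R_+}\k_v\,v\,E_v,\qquad
  E_vf(x)=\frac{f(x)-f(x\s_v)}{\la x,v\ra}.
$$
The operators $\CD_j$ commute, and they are skew symmetric in $L^2(\mu)$ on Schwartz functions
and on $C^1_c(\RR^d)$; see \cite{DX}. Put $\Delta_h=\sum_j\CD_j^2$. For Schwartz functions
(see \cite[Section 3]{V}),
\begin{align}\label{eq:energy}
  \CE(f,g)&:=\int\nabla_hf\cdot\nabla_hg\,d\mu=-\int f\,\Delta_hg\,d\mu\\
  &\phantom{:}=\int\Bigl(\nabla f\cdot\nabla g+\sum_{v\in R_+}\k_vE_vf\,E_vg\Bigr)d\mu.\notag
\end{align}
We abbreviate $\CE(f)=\CE(f,f)=\|\nabla_hf\|_2^2$.

In polar coordinates $x=r\xi$ one has $\nabla_h=\xi\,\partial_r+r^{-1}\nabla_{h,0}$, where
$\nabla_{h,0}=\nabla_0+\sum_v\k_v\,v\,E_v$ and $\nabla_0$ is the spherical gradient. Xu's
formula \cite[Section 3]{Xu} states that, for $f,g\in C^1(\sph)$,
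\begin{equation}\label{eq:Xu}
  \int_{\sph}\bigl(g\,\nabla_{h,0}f+f\,\nabla_{h,0}g\bigr)h_\k^2\,d\s
  =(N-1)\int_{\sph}\xi\,fg\,h_\k^2\,d\s .
\end{equation}
If $d=1$, then $d\s$ is counting measure, $\nabla_0=0$, and \eqref{eq:Xu} is immediate.

\subsection{Sobolev spaces}
Let $\CW\subset L^2(\mu)$ be the closure of the Schwartz space in the norm
$(\|f\|_2^2+\CE(f))^{1/2}$. For $f\in\CW$, the weak gradient $\nabla f$ off the mirrors and the
functions $\k_vE_vf$ lie in $L^2(\mu)$, and the first and last expressions in
\eqref{eq:energy} agree on $\CW$. A bounded sequence in $\CW$ that converges almost everywhere
converges weakly, so $\CE$ is lower semicontinuous along it. Compactly supported Lipschitz
functions belong to $\CW$, by mollification and dominated convergence, and $C_c^\infty$ is
dense. If $\phi$ is Lipschitz and piecewise $C^1$ with $\phi(0)=0$, then $\phi(f)\in\CW$ and
the chain rule holds for $\nabla$. In particular $\CE(|f|)\le\CE(f)$.

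The Hausdorff--Young inequality for the Dunkl transform and H\"older's inequality give
\begin{equation}\label{eq:embed}
  \|f\|_{p_0}^2\le c\bigl(\CE(f)+\|f\|_2^2\bigr),\qquad 2\le p_0<p_*.
\end{equation}
For $\delta>0$, the operator $A_\delta=-\Delta_h+\delta|x|^2$ has an orthonormal basis of
eigenfunctions in $L^2(\mu)$. They are Schwartz functions, and the eigenvalues
$\sqrt\delta\,(2n+N)$, $n\ge0$, have finite multiplicity \cite{R}. By Bessel's inequality for
the quadratic form of $A_\delta$, the space
$$
  \CX=\{f\in\CW:\ |x|f\in L^2(\mu)\}
$$
is compactly embedded in $L^2(\mu)$. By \eqref{eq:embed} it is then compactly embedded in
$L^p(\mu)$ for $2\le p<p_*$.

\subsection{Invariant and radial functions}
Let $f^*$ be the radially nonincreasing function that is equimeasurable with $|f|$ with respect
to $\mu$. We shall use the known inequality
\begin{equation}\label{eq:PS}
  f^*\in\CW\quad\text{and}\quad\CE(f^*)\le\CE(f)\qquad
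  \text{if $f\in\CW$ is invariant under $G$.}
\end{equation}
Here all $E_vf$ vanish, so for compactly supported Lipschitz $f$ this is the weighted
P\'olya--Szeg\H{o} inequality on a Weyl chamber \cite[Section 6]{V}. It comes from the weighted
isoperimetric inequality in convex cones \cite{CRS}, and for $\ZZ_2^d$ it is proved in
\cite{CR}. The general case follows by approximation, since $f\mapsto f^*$ is a contraction
in $L^2(\mu)$.

Let $2\le p<p_*$, $0<q\le2$ and $q<p$. Define $\theta\in(0,1)$ and the quotient $Q_{p,q}$ by
$$
  \frac1p=\theta\Bigl(\frac12-\frac1N\Bigr)+\frac{1-\theta}q,\qquad
  Q_{p,q}(f)=\frac{\|f\|_p}{\|\nabla_hf\|_2^{\theta}\,\|f\|_q^{1-\theta}} .
$$
The quotient is unchanged by dilations and by multiplication with constants. Let $K_{p,q}$ be
its supremum over all nonzero $f\in\CW\cap L^q(\mu)$, and $K_{p,q}^\rad$ its supremum over the
radial ones. The latter is a one dimensional quantity that depends on $G$ and $\k$ only through
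$N$ and $V$. The next lemma uses a familiar compactness argument (cf.\ \cite{L}).

\begin{lem}\label{lem:radial}
The supremum $K^\rad_{p,q}$ is attained by a nonnegative, radially nonincreasing function, and
$\limsup_{q'\to q}K^\rad_{p,q'}\le K^\rad_{p,q}$.
\end{lem}

\begin{proof}
Let $q_n\to q$, possibly with $q_n=q$, be such that $K^\rad_{p,q_n}$ has a limit
$L\in(0,\infty]$. By \eqref{eq:PS} and scaling there are $f_n=f_n^*$ with
$\CE(f_n)=\|f_n\|_{q_n}=1$ and $\|f_n\|_p\to L$. Fix $q<q_0<p<p_0<p_*$. H\"older's inequality
gives $\|f_n\|_2\le\|f_n\|_{p_0}^{t_n}$ with $\sup t_n<1$. By \eqref{eq:embed}, $f_n$ is
therefore bounded in $L^{p_0}(\mu)$ and in $\CW$. Monotonicity gives, for large $n$,
$$
  f_n(x)\le c\min\bigl\{|x|^{-N/p_0},\,|x|^{-N/q_0}\bigr\}\in L^p(\mu).
$$
By Helly's theorem a subsequence converges almost everywhere, hence in $L^p(\mu)$, to some
$f=f^*$. Then $\|f\|_p=L$ and $\CE(f)\le1$, and $\|f\|_q\le1$ by Fatou's lemma. Thus
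$Q_{p,q}(f)\ge L$, which proves both statements.
\end{proof}

\section{Integral relations for the Dunkl gradient}

In this section $G$ is arbitrary. We begin with two consequences of \eqref{eq:Xu}. For
$e\in\sph$ put
$$
  \k(e)=\sum_{v\in R_+}\k_v\la v,e\ra^2 .
$$

\begin{lem}\label{lem:moment}
For $e\in\sph$,
$$
  \int_{\sph}\bigl(N\la\xi,e\ra^2-1-\k(e)\bigr)h_\k^2\,d\s=0 .
$$
\end{lem}

\begin{proof}
For $g(\xi)=\la\xi,e\ra$ we have $E_vg=\la v,e\ra$, so that
$e\cdot\nabla_{h,0}g=1-\la\xi,e\ra^2+\k(e)$. Use \eqref{eq:Xu} with $f=1$ and take the inner
product with $e$.
\end{proof}

The second consequence locates the center of mass of a solution of $A_\delta f=g$.

\begin{lem}\label{lem:center}
Let $\delta>0$, $f\in\CX$ and $g\in L^2(\mu)$. Assume that
\begin{equation}\label{eq:weak}
  \CE(f,\varphi)+\delta\int|x|^2f\varphi\,d\mu=\int g\varphi\,d\mu
\end{equation}
for all Schwartz functions $\varphi$. Then
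\begin{equation}\label{eq:center}
  \int g\,\nabla_hf\,d\mu=-\delta\int x\,f^2\,d\mu .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $f$ is a Schwartz function, so that $g=A_\delta f$. Since $\CD_j$ is skew
symmetric and commutes with $\Delta_h$, we have $\int\Delta_hf\,\CD_jf\,d\mu=0$. Put
$M(r)=\int_{\sph}\xi f(r\xi)^2h_\k^2\,d\s$. Formula \eqref{eq:Xu}, with both functions equal to
$f(r\,\cdot)$, gives
$$
  \int|x|^2f\,\nabla_hf\,d\mu
  =\frac12\int_0^\infty\Bigl(M'(r)+\frac{N-1}rM(r)\Bigr)r^{N+1}dr
  =-\int_0^\infty M(r)\,r^Ndr .
$$
This proves \eqref{eq:center} in that case.

In general, let $f_n$ be the partial sums of the expansion of $f$ in eigenfunctions of
$A_\delta$. By \eqref{eq:weak}, the functions $A_\delta f_n$ are the partial sums for $g$. Hence
$f_n\to f$ and $A_\delta f_n\to g$ in $L^2(\mu)$, so
$\int(f_n-f_m)A_\delta(f_n-f_m)\,d\mu\to0$. It follows that $\nabla_hf_n\to\nabla_hf$ and
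$xf_n\to xf$ in $L^2(\mu)$, and \eqref{eq:center} passes to the limit.
\end{proof}

For the ordinary gradient and Lebesgue measure, the integral of $F(f)\nabla f$ is zero. To
describe what replaces this fact, define
$$
  \Theta_F(s,t)=\frac{F(s)+F(t)}2-\int_0^1F\bigl(\tau s+(1-\tau)t\bigr)d\tau ,
$$
which is nonnegative when $F$ is convex.

\begin{prop}\label{prop:trapez}
If $F$ is Lipschitz on $\RR$ with $F(0)=0$ and $f\in\CW$, then
\begin{equation}\label{eq:trapez}
  \int F(f)\,\nabla_hf\,d\mu=\sum_{v\in R_+}\k_v\,v\int\Theta_F(f,\s_vf)\,E_vf\,d\mu .
\end{equation}
\end{prop}

\begin{proof}
Both sides are continuous on $\CW$, so we may assume that $f\in C_c^\infty$. Let
$\Phi(t)=\int_0^tF$. Then $\Phi(f)\in C_c^1$, and skew symmetry against a radial cutoff gives
$\int\nabla_h\Phi(f)\,d\mu=0$. On the other hand,
$$
  F(f)\nabla_hf-\nabla_h\Phi(f)
  =\sum_{v\in R_+}\k_v\,v\Bigl(F(f)-\int_0^1F\bigl(\tau f+(1-\tau)\s_vf\bigr)d\tau\Bigr)E_vf .
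$$
The measure $\mu$, the function $E_vf$ and the inner integral are all invariant under $\s_v$.
After integration we may therefore replace $F(f)$ in the term of index $v$ by
$(F(f)+F(\s_vf))/2$, which gives \eqref{eq:trapez}.
\end{proof}

If a function leans in the direction $e$, then \eqref{eq:center} and \eqref{eq:trapez} push its
center of mass the opposite way.

\begin{cor}\label{cor:sign}
Let $F(t)=at^{p-1}-bt^{q-1}$ with $a,b>0$ and $1<q\le2\le p$. Let $f\in\CX$ be nonnegative with
$f^{p-1},f^{q-1}\in L^2(\mu)$, and assume \eqref{eq:weak} with $g=F(f)$ and $\delta>0$. If
$\la v,e\ra E_vf\ge0$ for all $v\in R_+$, then $\int\la x,e\ra f^2d\mu\le0$.
\end{cor}

\begin{proof}
Apply \eqref{eq:trapez} to the Lipschitz functions
$$
  F_n(t)=a\min\{t,n\}^{p-1}-b\min\{nt,t^{q-1}\},\qquad t\ge0,
$$
extended by zero to $t<0$. They converge to $F$ on $[0,\infty)$ and are dominated by the
increasing function $H(t)=at^{p-1}+bt^{q-1}$. Thus $|\Theta_{F_n}(s,t)|\le2H(s)+2H(t)$. Since
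$H(f)\in L^2(\mu)$, dominated convergence shows that \eqref{eq:trapez} holds for $F$. Together
with \eqref{eq:center} this gives
$$
  -\delta\int\la x,e\ra f^2d\mu
  =\sum_{v\in R_+}\k_v\int\Theta_F(f,\s_vf)\,\la v,e\ra E_vf\,d\mu .
$$
The right hand side is nonnegative because $F$ is convex on $[0,\infty)$.
\end{proof}

\section{Nash and Gagliardo--Nirenberg inequalities for $\ZZ_2^d$}

In this section $G=\ZZ_2^d$. The positive roots are $\sqrt2\,e_j$, and $h_\k^2$ is a constant
multiple of $\prod_j|x_j|^{2\k_j}$ with $\k_j\ge0$. We write $\s_j$ and $E_j$ for the
corresponding operators. For $f\ge0$ define the two point rearrangement, or polarization
(cf.\ \cite{BT}),
$$
  f^{(j)}(x)=\begin{cases}\max\{f(x),f(x\s_j)\},&x_j\ge0,\\
                          \min\{f(x),f(x\s_j)\},&x_j<0.\end{cases}
$$
It preserves all $L^p(\mu)$ norms and the integral $\int|x|^2f^2d\mu$, and $E_jf^{(j)}\ge0$.

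\begin{lem}\label{lem:polar}
If $f\in\CW$ is nonnegative, then $f^{(j)}\in\CW$ and $\CE(f^{(j)})\le\CE(f)$.
\end{lem}

\begin{proof}
By approximation and lower semicontinuity we may assume that $f$, and with it $f^{(j)}$, is
Lipschitz with compact support. On the half space $x_j>0$ consider the $\RR^2$-valued function
$\mathbf f=(f,\s_jf)$. For $i\ne j$, the reflection $\s_i$ preserves this half space and commutes
with $\s_j$. Hence
$$
  \CE(f)=\int_{x_j>0}\Bigl(|\nabla\mathbf f|^2+\sum_{i\ne j}\k_i|E_i\mathbf f|^2
   +2\k_j|E_jf|^2\Bigr)d\mu .
$$
Passing to $f^{(j)}$ composes $\mathbf f$ with $(s,t)\mapsto(\max\{s,t\},\min\{s,t\})$, which is
$1$-Lipschitz on the Euclidean plane. So the first two terms do not increase, and the third is
unchanged.
\end{proof}

\begin{thm}\label{thm:GN}
Let $G=\ZZ_2^d$, $1\le q\le2\le p<p_*$ and $q<p$. Then $K_{p,q}=K_{p,q}^\rad$. That is,
\begin{equation}\label{eq:GN}
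  \|f\|_p\le K_{p,q}^\rad\,\|\nabla_hf\|_2^\theta\,\|f\|_q^{1-\theta}
\end{equation}
for all $f\in\CW\cap L^q(\mu)$, and equality holds for some nonzero radial function.
\end{thm}

\begin{proof}
The statement on equality is contained in Lemma \ref{lem:radial}. By the same lemma, the case
$q=1$ of \eqref{eq:GN} follows on letting $q\downarrow1$ with $f$ fixed. So let $q>1$. For
$\delta>0$ put
$$
  m_\delta=\inf\Bigl\{\CE(f)+\delta\int|x|^2f^2d\mu+\|f\|_q^2:\
     f\in\CX\cap L^q(\mu),\ \|f\|_p=1\Bigr\}.
$$
Since $q\le2\le p$, a minimizing sequence is bounded in $\CX$. By the compact embedding and lower
semicontinuity the infimum is attained, and so $m_\delta>0$. Taking absolute values, we obtain a
nonnegative minimizer. Every nonnegative minimizer $f$ satisfies
\begin{equation}\label{eq:EL}
  \CE(f,\varphi)+\delta\int|x|^2f\varphi\,d\mu+b\int f^{q-1}\varphi\,d\mu
  =m_\delta\int f^{p-1}\varphi\,d\mu
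\end{equation}
for all $\varphi\in\CX\cap L^q(\mu)$, where $b=\|f\|_q^{2-q}>0$.

We claim that $f^{p-1}$ and $f^{q-1}$ belong to $L^2(\mu)$. For the first function we use Moser's
iteration. Fix $p_0\in(p,p_*)$ and suppose that $f\in L^\varrho(\mu)$ for some $\varrho\ge p$. Put
$s=\varrho-p+1\ge1$ and $f_M=\min\{f,M\}$. The chain rule for $\nabla$, the Cauchy--Schwarz
inequality for the difference terms, and \eqref{eq:EL} with $\varphi=f_M^s$ give
$$
  \frac{4s}{(s+1)^2}\,\CE\bigl(f_M^{(s+1)/2}\bigr)\le\CE(f,f_M^s)\le m_\delta\int f^\varrho d\mu .
$$
Since $2\le s+1\le\varrho$, the functions $f_M^{(s+1)/2}$ are bounded in $\CW$. Letting
$M\to\infty$ in \eqref{eq:embed}, we find that $f\in L^{\varrho'}(\mu)$ with
$$
  \varrho'=(\varrho-p+2)\,p_0/2\ge\varrho+(p_0-p).
$$
Starting from $\varrho=p$, we conclude that $f\in L^\varrho(\mu)$ for all $2\le\varrho<\infty$.
In particular $f^{p-1}\in L^2(\mu)$. Next take $\varphi_n=\min\{nf,f^{q-1}\}$. It is an increasing
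Lipschitz function of $f$, so $\CE(f,\varphi_n)\ge0$, and \eqref{eq:EL} gives
$$
  b\,\|\varphi_n\|_2^2\le b\int f^{q-1}\varphi_n\,d\mu\le m_\delta\|f^{p-1}\|_2\|\varphi_n\|_2 .
$$
By monotone convergence $f^{q-1}\in L^2(\mu)$, and the claim is proved.

Now fix a nonnegative minimizer $f$ and an index $j$. By Lemma \ref{lem:polar}, $f^{(j)}$ is also
a minimizer. It therefore satisfies the hypotheses of Corollary \ref{cor:sign} with $e=e_j$, and
$$
  0\ge\int x_j\,\bigl(f^{(j)}\bigr)^2d\mu=\int_{x_j>0}x_j\,\bigl|f(x)^2-f(x\s_j)^2\bigr|\,d\mu .
$$
Thus $f=\s_jf$ for every $j$, that is, $f$ is invariant under $G$. By \eqref{eq:PS},
$Q_{p,q}(f)\le K^\rad_{p,q}$. With $c_\theta=\theta^{-\theta}(1-\theta)^{\theta-1}$, the inequality
of weighted means gives
$$
  m_\delta\ge\CE(f)+\|f\|_q^2\ge c_\theta\,\CE(f)^\theta\|f\|_q^{2(1-\theta)}
  \ge c_\theta\,\bigl(K^\rad_{p,q}\bigr)^{-2}.
$$This bound does not depend on $\delta$. Letting $\delta\to0$, we obtain
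\begin{equation}\label{eq:additive}
  \CE(g)+\|g\|_q^2\ge c_\theta\bigl(K^\rad_{p,q}\bigr)^{-2}\|g\|_p^2
\end{equation}
for $g\in\CX\cap L^q(\mu)$, and radial cutoffs extend this to $g\in\CW\cap L^q(\mu)$. Finally,
dilate $g$ so that $\CE(g)/\theta=\|g\|_q^2/(1-\theta)$. The left hand side of
\eqref{eq:additive} then equals $c_\theta\CE(g)^\theta\|g\|_q^{2(1-\theta)}$, which proves
\eqref{eq:GN}.
\end{proof}

For $p=2$ and $q=1$ the constant can be evaluated.

\begin{cor}\label{cor:Nash}
Let $G=\ZZ_2^d$. For all $f\in\CW\cap L^1(\mu)$,
\begin{equation}\label{eq:Nash}
  \|f\|_2^{2+4/N}\le\frac{(N+2)^{1+2/N}}{N\,(2V)^{2/N}\,j_{N/2}^2}\,
  \|\nabla_hf\|_2^2\,\|f\|_1^{4/N}.
\end{equation}
With $\phi(r)=r^{1-N/2}J_{N/2-1}(j_{N/2}\,r)$, equality holds for the function that equals
$\phi(|x|)-\phi(1)$ on $\BB^d$ and zero elsewhere.
\end{cor}

\begin{proof}
By Theorem \ref{thm:GN} and \eqref{eq:PS} it suffices to consider $f=f^*$. For such $f$ we repeat
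the argument of \cite{CL}, which does not need $N$ to be an integer. Let $f_1$ be the restriction of
$f$ to $|x|<R$ and let $f_2=f-f_1$. The first nonzero Neumann eigenvalue of
$-\partial_r^2-(N-1)r^{-1}\partial_r$ on $(0,1)$ is $j_{N/2}^2$, with the decreasing eigenfunction
$\phi$. Using this for $f_1$ and monotonicity for $f_2$, we get
$$
  \|f_1\|_2^2\le\frac{R^2}{j_{N/2}^2}\CE(f)+\frac{\|f_1\|_1^2}{VR^N},\qquad
  \|f_2\|_2^2\le\frac{\|f_1\|_1\|f_2\|_1}{VR^N}.
$$
Hence $\|f\|_2^2\le R^2j_{N/2}^{-2}\,\CE(f)+V^{-1}R^{-N}\|f\|_1^2$, and minimizing over $R$ gives
\eqref{eq:Nash}. For the stated function the last inequality is an equality at $R=1$, so
\eqref{eq:Nash} is an equality as well.
\end{proof}

The structure of $\ZZ_2^d$ was needed only to produce minimizers that satisfy the sign condition in
Corollary \ref{cor:sign}. The proof of Lemma \ref{lem:polar} uses that the reflections commute, and
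we have no substitute for it when they do not.

\section{Faber--Krahn inequality for a general reflection group}

We return to an arbitrary $G$. Since $\k\ne0$, we can fix $e\in\sph$ with $k:=\k(e)>0$. For
$|a|\le1$ and small $\ve$ define
$$
  P_{\ve,a}(x)=|x|^2-2\ve\la x,a\ra+(1+k)\ve^2\ge0 .
$$
In particular $P_{\ve,e}(x)=|x-\ve e|^2+k\ve^2$. The constant term is chosen so that $P_{\ve,e}$ and
$|x|^2$ are equimeasurable up to an error of fourth order.

\begin{lem}\label{lem:shift}
Let $g$ be a bounded Borel function with compact support in $[0,\infty)$ that is $C^\infty$ on some
interval $[0,s_0]$. Then
$$
  \int g(P_{\ve,a})\,d\mu-\int g(|x|^2)\,d\mu=
  \begin{cases}O(\ve^2)&\text{uniformly in }|a|\le1,\\ O(\ve^4)&\text{if }a=e.\end{cases}
$$
\end{lem}

\begin{proof}
The substitution $x\mapsto-x$ shows that the first integral is even in $\ve$. Write $g=g_1+g_2$,
where $g_1$ extends to a function in $C_c^\infty(\RR)$ and $g_2$ is supported in a compact interval
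$I\subset(0,\infty)$.

For $g_1$ the integral is smooth in $(\ve,a)$. If $a=e$, then by Lemma \ref{lem:moment} its
coefficient of $\ve^2$ is
$$
  \int\bigl((1+k)g_1'(|x|^2)+2\la x,e\ra^2g_1''(|x|^2)\bigr)d\mu
  =(1+k)V\int_0^\infty\bigl(r^Ng_1'(r^2)\bigr)'dr=0 .
$$

For $s$ in a neighborhood of $I$ and small $\ve$, the set $\{P_{\ve,a}<s\}$ is given in polar
coordinates by $r<\rho$, where
\begin{equation}\label{eq:rho}
  \rho=\ve\la\xi,a\ra+\bigl(s-\ve^2(1+k-\la\xi,a\ra^2)\bigr)^{1/2}.
\end{equation}
Its measure $m(\ve,a,s)=N^{-1}\int_{\sph}\rho^Nh_\k^2\,d\s$ is smooth in all variables and even in
$\ve$. The coefficient of $\ve^2$ in $m$ is
$$
  \frac12s^{N/2-1}\int_{\sph}\bigl(N\la\xi,a\ra^2-1-k\bigr)h_\k^2\,d\s ,
$$
which for $a=e$ vanishes identically in $s$, again by Lemma \ref{lem:moment}. Since
$\int g_2(P_{\ve,a})\,d\mu=\int_Ig_2(s)\,\partial_sm(\ve,a,s)\,ds$, the result follows for $g_2$.
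\end{proof}

Replacing $|x|^2$ by $P_{\ve,e}$ lowers the differential part of the energy of a radial function and
creates a difference part. The two changes cancel to second order. What is left is negative if the
profile is rough at the edge of its support.

\begin{prop}\label{prop:shift}
Let $\Psi$ be Lipschitz on $[0,\infty)$, positive and $C^\infty$ on $[0,1)$, and zero on
$[1,\infty)$. Put $f_\ve=\Psi(P_{\ve,e})$. Then, for every $p>0$,
\begin{equation}\label{eq:norms}
  \|f_\ve\|_p=\|f_0\|_p+O(\ve^4),\qquad\mu\{f_\ve>0\}=V+O(\ve^4).
\end{equation}
Moreover, the following hold as $\ve\downarrow0$.
\begin{enumerate}
\item[(i)] If $\Psi'(1-)$ exists and is not zero, then $\CE(f_\ve)\le\CE(f_0)-c\,\ve^3$ with $c>0$.
\item[(ii)] If $\Psi''\notin L^2(0,1)$, then $\ve^{-4}\bigl(\CE(f_0)-\CE(f_\ve)\bigr)\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lem:shift}, applied to $\Psi^p$ and to the indicator function of $[0,1)$, gives
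\eqref{eq:norms}. Let $J=\int\Psi'(|x|^2)^2d\mu$. Since
$|\nabla f_\ve|^2=4\Psi'(P_{\ve,e})^2(P_{\ve,e}-k\ve^2)$, the same lemma yields
\begin{equation}\label{eq:local}
  \int|\nabla f_\ve|^2d\mu=\CE(f_0)-4k\ve^2J+O(\ve^4).
\end{equation}
For $v\in R_+$ and $0\le t\le1$, let $a_t=e-t\la v,e\ra v$, so that $|a_t|\le1$, and put
$$
  P_t(x):=P_{\ve,a_t}(x)=P_{\ve,e}(x)+2\ve t\la v,e\ra\la v,x\ra .
$$
Then $P_1(x)=P_0(x\s_v)$, and hence $E_vf_\ve=-2\ve\la v,e\ra\int_0^1\Psi'(P_t)\,dt$. Writing the
square of the mean as the mean of the square minus the variance, and using Lemma \ref{lem:shift} once
more, we find
$$
  \int(E_vf_\ve)^2d\mu=4\ve^2\la v,e\ra^2\Bigl(J+O(\ve^2)-\frac12D_v(\ve)\Bigr),
$$
where
$$
  D_v(\ve)=\int_0^1\!\!\int_0^1\!\!\int\bigl(\Psi'(P_t)-\Psi'(P_{t'})\bigr)^2d\mu\,dt\,dt'\ge0 .
$$
Multiply by $\k_v$, sum over $v$ and add \eqref{eq:local}. The terms with $J$ cancel by the
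definition of $k$, and \eqref{eq:energy} gives
\begin{equation}\label{eq:gain}
  \CE(f_\ve)=\CE(f_0)-2\ve^2\sum_{v\in R_+}\k_v\la v,e\ra^2D_v(\ve)+O(\ve^4).
\end{equation}
It remains to bound $D_v$ from below for one root $v$ with $\k_v\la v,e\ra\ne0$.

In case (i), choose $\eta>0$ and a spherical cap on which $\la v,e\ra\la v,\xi\ra\ge\eta$. Let
$S_\ve$ be the set of $x=r\xi$ with $\xi$ in this cap and $P_{1/3}(x)<1<P_{2/3}(x)$. By
\eqref{eq:rho}, it meets each such ray in an interval of length at least $\ve\eta/3+O(\ve^2)$ on which
$r=1+O(\ve)$. Thus $\mu(S_\ve)\ge c\,\ve$. On $S_\ve$ we have $P_t=1+O(\ve)$, and $P_t$ increases with
$t$. Therefore $\Psi'(P_t)=\Psi'(1-)+o(1)$ for $t\le1/3$, while $\Psi'(P_{t'})=0$ for $t'\ge2/3$. This
gives $D_v(\ve)\ge c\,\ve$.

In case (ii), for each $|x|<1$,
$$
  \ve^{-1}\bigl(\Psi'(P_t)-\Psi'(P_{t'})\bigr)\longrightarrow
  2(t-t')\la v,e\ra\la v,x\ra\,\Psi''(|x|^2).
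$$
The limit is not square integrable, so $\ve^{-2}D_v(\ve)\to\infty$ by Fatou's lemma. Both statements
now follow from \eqref{eq:gain}.
\end{proof}

For a bounded open set $\Omega$, the first Dirichlet eigenvalue of $-\Delta_h$ is
$$
  \Lambda(\Omega)=\inf\bigl\{\|\nabla_hf\|_2^2:\ f\in C_c^\infty(\Omega),\ \|f\|_2=1\bigr\},
$$
where the norms are taken over $\RR^d$. By \eqref{eq:PS}, the centered ball minimizes $\Lambda$ among
$G$-invariant sets of given measure. Without invariance it is not even a local minimizer among balls.

\begin{thm}\label{thm:FK}
Let $G$ be any reflection group and $\k\ne0$. There is $c>0$ such that, for all small $\ve>0$, some
Euclidean ball $\Omega_\ve$ with center $(\ve+O(\ve^5))e$ satisfies
$$
  \mu(\Omega_\ve)=\mu(\BB^d)\qquad\text{and}\qquad
  \Lambda(\Omega_\ve)\le\Lambda(\BB^d)-c\,\ve^3 .
$$
\end{thm}

\begin{proof}
Let $\nu=N/2-1$. The first eigenvalue of $-\partial_r^2-(N-1)r^{-1}\partial_r$ on $(0,1)$, with a
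Dirichlet condition at $r=1$, is $j_\nu^2$. Apply this on each ray and use
$\CE(f)\ge\int|\partial_rf|^2d\mu$. It follows that $\Lambda(\BB^d)\ge j_\nu^2$.

Let $\Psi(s)=s^{-\nu/2}J_\nu(j_\nu\sqrt s)$ for $s\le1$ and $\Psi(s)=0$ for $s>1$. Then
$\CE(f_0)=j_\nu^2\|f_0\|_2^2$, and Proposition \ref{prop:shift}(i) applies because $j_\nu$ is a simple
zero. The set $B_\ve=\{f_\ve>0\}$ is a ball with center $\ve e$. Mollifying $\max\{f_\ve-\eta,0\}$ and
letting $\eta\downarrow0$, we see that $f_\ve$ lies in the closure of $C_c^\infty(B_\ve)$ in $\CW$.
Hence
$$
  \Lambda(B_\ve)\le j_\nu^2-c\,\ve^3,\qquad\mu(B_\ve)=V+O(\ve^4).
$$
Since $\mu(t\Omega)=t^N\mu(\Omega)$ and $\Lambda(t\Omega)=t^{-2}\Lambda(\Omega)$, we can take
$\Omega_\ve=tB_\ve$ with $t=1+O(\ve^4)$.
\end{proof}

\begin{cor}
For every reflection group and every $\k\ne0$, there is a nonnegative, compactly supported Lipschitz
function $f$ for which $\|\nabla_hf^*\|_2\le\|\nabla_hf\|_2$ fails.
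\end{cor}

\begin{proof}
Take $f_\ve$ from the preceding proof. The function $f_\ve^*$ vanishes outside a centered ball of
radius $1+O(\ve^4)$. By the one dimensional eigenvalue bound, \eqref{eq:norms} and Proposition
\ref{prop:shift}(i),
$$
  \CE(f_\ve^*)\ge\bigl(j_\nu^2+O(\ve^4)\bigr)\|f_\ve\|_2^2=\CE(f_0)+O(\ve^4)>\CE(f_\ve)
$$
for small $\ve>0$.
\end{proof}

The Faber--Krahn problem corresponds to $q=0$. Our last result shows that the loss of symmetry
persists on an interval of positive $q$, so that Theorem \ref{thm:GN} needs a lower bound on $q$.

\begin{thm}\label{thm:break}
Let $G$ be any reflection group and $\k\ne0$. If $0<q\le2/3$ and $2\le p<p_*$, then
$K_{p,q}>K_{p,q}^\rad$.
\end{thm}

\begin{proof}
Let $U(|x|)$ be the maximizer from Lemma \ref{lem:radial}. The function $U$ is nonincreasing and
locally absolutely continuous on $(0,\infty)$. Let $(0,R)$ be the interval where $U>0$. Radial
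variations supported in $[0,R)$ give the Euler--Lagrange equation, whose integrated form is
\begin{equation}\label{eq:ODE}
  U'(r)=-r\int_0^1F\bigl(U(rt)\bigr)t^{N-1}dt,\qquad 0<r<R,
\end{equation}
with $F(u)=au^{p-1}-bu^{q-1}$ and $a,b>0$.

We check that Proposition \ref{prop:shift} applies. By monotonicity, $U(r)\le cr^{-\alpha}$ near zero
with $\alpha=N/p$. If such a bound holds with $0\le\alpha\le N/p$, then \eqref{eq:ODE} gives it for
every nonnegative exponent larger than $\alpha(p-1)-2$. Since
$$
  \alpha-\bigl(\alpha(p-1)-2\bigr)\ge2-N(p-2)/p>0,
$$
finitely many steps show that $U$ is bounded. The function $\Psi(s)=U(\sqrt s)$ is therefore continuous
on $[0,\infty)$. It satisfies $\Psi'(s)=-\frac12\int_0^1F(\Psi(st^2))t^{N-1}dt$, so by induction it is
$C^\infty$ on $[0,R^2)$. If $R=\infty$, then $F(U(r))\to-\infty$, and \eqref{eq:ODE} makes $U'$ positive
for large $r$, which is impossible. After a dilation we may thus assume that $R=1$, and then $U(1)=0$.
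Since $0\le-\Psi'\le aU(0)^{p-1}/(2N)$, the function $\Psi$ is Lipschitz. Near $r=1$ we have $F(U)<0$, so
$r^{N-1}U'$ is monotone there and $\Psi'(1-)$ exists.

Suppose that neither (i) nor (ii) applies. Then $U(1)=U'(1-)=0$ and $U''\in L^2(\frac12,1)$. Two
applications of Hardy's inequality give $U/(1-r)^2\in L^2(\frac12,1)$, and the equation
$U''+(N-1)U'/r=-F(U)$ gives $U^{q-1}\in L^2(\frac12,1)$. Distinguishing whether or not
$U\ge(1-r)^{2/(2-q)}$, we see that
$$
  \frac{U^2}{(1-r)^4}+U^{2q-2}\ge(1-r)^{-4(1-q)/(2-q)} .
$$
For $q\le2/3$ the right hand side is not integrable at $r=1$, a contradiction.

In either of the cases (i) and (ii), $\ve^{-4}(\CE(f_0)-\CE(f_\ve))\to\infty$. Together with
\eqref{eq:norms}, this gives $Q_{p,q}(f_\ve)>Q_{p,q}(f_0)=K^\rad_{p,q}$ for small $\ve>0$.
\end{proof}

\begin{thebibliography}{CRS}

\bibitem[BT]{BT} A. Baernstein II and B. A. Taylor, Spherical rearrangements, subharmonic functions,
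and $*$-functions in $n$-space, \emph{Duke Math. J.} \textbf{43} (1976), 245--268.

\bibitem[CR]{CR} X. Cabr\'e and X. Ros-Oton, Sobolev and isoperimetric inequalities with monomial
weights, \emph{J. Differential Equations} \textbf{255} (2013), 4312--4336.

\bibitem[CRS]{CRS} X. Cabr\'e, X. Ros-Oton and J. Serra, Sharp isoperimetric inequalities via the ABP
method, \emph{J. Eur. Math. Soc.} \textbf{18} (2016), 2971--2998.

\bibitem[CL]{CL} E. A. Carlen and M. Loss, Sharp constant in Nash's inequality, \emph{Internat. Math.
Res. Notices} (1993), no. 7, 213--215.

\bibitem[D]{Du} C. F. Dunkl, Differential-difference operators associated to reflection groups,
\emph{Trans. Amer. Math. Soc.} \textbf{311} (1989), 167--183.

\bibitem[DX]{DX} C. F. Dunkl and Y. Xu, \emph{Orthogonal Polynomials of Several Variables}, 2nd ed.,
Cambridge University Press, 2014.

\bibitem[KW]{KW} J. L. Kazdan and F. W. Warner, Curvature functions for compact 2-manifolds,
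\emph{Ann. of Math.} \textbf{99} (1974), 14--47.

\bibitem[L]{L} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities,
\emph{Ann. of Math.} \textbf{118} (1983), 349--374.

\bibitem[MS]{MS} S. Mustapha and M. Sifi, Relative Nash-type and $L^2$-Sobolev inequalities for Dunkl
operators and applications, arXiv:2009.03405.

\bibitem[R]{R} M. R\"osler, Generalized Hermite polynomials and the heat equation for Dunkl operators,
\emph{Comm. Math. Phys.} \textbf{192} (1998), 519--542.

\bibitem[V]{V} A. Velicu, Sobolev-type inequalities for Dunkl operators, \emph{J. Funct. Anal.}
\textbf{279} (2020), 108695; arXiv:1811.11118.

\bibitem[VY]{VY} A. Velicu and N. Yessirkegenov, Rellich, Gagliardo--Nirenberg, Trudinger and
Caffarelli--Kohn--Nirenberg inequalities for Dunkl operators and applications, arXiv:1904.08725.

\bibitem[W]{We} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates,
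\emph{Comm. Math. Phys.} \textbf{87} (1983), 567--576.

\bibitem[X]{Xu} Y. Xu, Uncertainty principle on weighted spheres, balls and simplexes,
\emph{J. Approx. Theory} \textbf{192} (2015), 193--214.

\end{thebibliography}

\end{document}
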